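\documentclass{amsart}
\usepackage{amssymb, enumerate}
\usepackage{hyperref}

\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\Cs}{$C^*$-al\-ge\-bra}

\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{cor}[lma]{Corollary}
\newtheorem{prop}[lma]{Proposition}
\theoremstyle{definition}
\newtheorem{pargr}[lma]{}
\numberwithin{equation}{section}

\begin{document}

\title{Single generation of $\Z$-stable $C^*$-algebras by averaging}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L05; Secondary 46L35}
\keywords{$C^*$-algebras, generator problem, Jiang--Su algebra, averaging}

\begin{abstract}
Thiel and Winter proved that a tensor product of two separable, unital \Cs{s} is singly generated if one factor contains a sequence of pairwise orthogonal, full, positive elements and the other contains the Jiang--Su algebra $\Z$ unitally.
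We give a short proof, in which the generator is given by a formula and both factors are recovered from it by functional calculus and averaging.

The method also shows that separable $\Z$-stable \Cs{s} without a unit are singly generated, and it applies directly to tensor products with reduced free group \Cs{s}.
\end{abstract}

\maketitle

\section{Introduction}

An operator algebra is singly generated if one of its elements lies in no smaller operator algebra of the same kind.
Taking real and imaginary parts, this amounts to having two self-adjoint generators.
In 1967, Kadison asked whether all von Neumann algebras with separable predual have this property, see \cite{Ge}.
Ge and Popa, \cite{GePop}, confirmed it for tensor products of two $\mathrm{II}_1$-factors, and a complete solution was recently announced in \cite{OAI}.

For \Cs{s} there are topological obstructions.
They are visible in $C(S^2)$, and Elliott, Li and Niu, \cite{ELNsimple}, showed that they persist among simple algebras.
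Positive results began with UHF-algebras (Topping, \cite{Top}), and continued with their tensor products with separable, unital \Cs{s} (Olsen and Zame, \cite{OlsZam}) and with approximately divisible algebras (Li and Shen, \cite{LiShe}).
All of these are covered by a theorem of Thiel and Winter, \cite[Theorem~3.5]{TW}.
It says that for separable, unital \Cs{s} $A$ and $B$, the algebra $A\otimes_{\max}B$ is singly generated provided that
\begin{enumerate}[\quad(1)]
\item $A$ contains a sequence of pairwise orthogonal, full, positive elements, and
\item the Jiang--Su algebra $\Z$ embeds unitally into $B$.
\end{enumerate}
In particular, separable, unital, $\Z$-stable \Cs{s} are singly generated.
Later work treats Villadsen algebras, \cite{LNR}, the reduced free group \Cs{} $C^*_r(F_2)$, \cite{ELNfree}, and algebras with comparison properties, \cite{BCC, ELNcomp}.
The theorem of Thiel and Winter assumes no comparison, and theirs is the only earlier proof of it that we know.

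Most of that proof concerns $A\otimes\Z_{2^\infty,3^\infty}$, where $\Z_{2^\infty,3^\infty}\subset\Z$ is a generalized dimension drop algebra.
Five self-adjoint generators are obtained from the theorem of Olsen and Zame and quasi-central approximate units.
Their number is then lowered one at a time, by a computation with $6\times 6$ matrices and a lemma on $C_0(X)$-algebras that rests on the factorial Stone--Weierstrass theorem of Longo and Popa, \cite{Lon, Pop84}.

The proof in this article uses none of these steps.
We write down two self-adjoint elements $x,h\in\Z_{2^\infty,3^\infty}$ such that the time average of $e^{irx}f(h)e^{-irx}$ converges in norm to a scalar, for every continuous function $f$.
A subalgebra of $A\otimes_{\max}B$ that contains $1\otimes x$ is closed under this averaging, which turns $a\otimes f(h)$ into a multiple of $a\otimes 1$.
So we can take $1\otimes x$ as the first generator, and let the second one carry generators of $A$ over disjoint intervals in the spectrum of $h$.
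Beyond basic \Cs{} theory, the proof needs only the embedding $\Z_{2^\infty,3^\infty}\subset\Z$, which is also used in \cite{TW}.

Several ingredients have a history.
We keep the last device of \cite{TW}, which is to store $B$ in the negative part of the second generator, indexed by the orthogonal full elements of $A$.
Separating generators by disjoint spectral intervals goes back at least to \cite{OlsZam}.
Norm averaging is familiar from Dixmier's theorem and from Powers, \cite{Pow}.
Its closest use that we know is in \cite{ELNfree}, where elements of $C^*_r(F_2)$ are recovered from a generator by averaging over the powers of a Haar unitary.
The matrices behind $x$ and $h$ come from the standard pair of mutually unbiased bases, \cite{Sch}, that is, from an orthogonal pair of maximal abelian subalgebras in the sense of \cite{Pop83}.
What we add is that such a pair can be carried from one end of $\Z_{2^\infty,3^\infty}$ to the other, and that this alone gives the theorem.

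Section~\ref{sec:prelim} fixes the notation.
Section~\ref{sec:results} constructs $x$ and $h$ and proves the theorem, see Theorem~\ref{thm:main}.
Section~\ref{sec:appl}, which is not needed for that proof, treats non-unital algebras and group \Cs{s}.

\section{Preliminaries}
\label{sec:prelim}

Ideals are closed and two-sided, and an element is full if it lies in no proper ideal.
We write $C^*(S)$ for the smallest sub-\Cs{} containing $S$; no unit is adjoined.
The positive and negative parts of a self-adjoint element $y$ are denoted by $y_+$ and $y_-$.
If $y=v-w$ with $v,w\geq 0$ and $vw=0$, then $v=y_+$ and $w=y_-$.

\begin{pargr}
\label{pgr:Z}
We regard the UHF-algebras $M_{2^\infty}$ and $M_{3^\infty}$ as commuting subalgebras of $M:=M_{2^\infty}\otimes M_{3^\infty}$.
Parametrizing the interval by $[0,4]$ for convenience, we set
\[
\Z_{2^\infty,3^\infty}:=\{z\in C([0,4],M) : z(0)\in M_{2^\infty},\ z(4)\in M_{3^\infty}\}.
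\]
This algebra embeds unitally into $\Z$, see \cite{Ror} and \cite[Proposition~3.3]{RorWin}.
For the corollaries on $\Z$-stable algebras we also use that $\Z$ is nuclear and that $\Z\cong\Z\otimes\Z$, see \cite{JiaSu}.
\end{pargr}

\begin{pargr}
\label{pgr:average}
For a self-adjoint element $x$ of a unital \Cs{} $B$ and for $T>0$, put
\[
\Phi^x_T(b):=\frac1T\int_0^T e^{irx}\,b\,e^{-irx}\,dr \qquad (b\in B).
\]
The map $\Phi^x_T$ is a linear contraction, and it does not change when a scalar is added to $x$.
It preserves every ideal of $B$, and every sub-\Cs{} that contains $x$.

For a continuous function $f\colon[-2,2]\to\RR$, put
\[
\mu(f):=\int_0^1 f(2\cos 2\pi\theta)\,d\theta .
\]
Then $\mu(f)>0$ whenever $f\geq 0$ and $f\neq 0$.
We call a pair $(x,h)$ of self-adjoint elements of $B$ \textbf{unbiased} if $\|h\|\leq 2$ and, for every such $f$,
\[
\lim_{T\to\infty}\big\|\Phi^x_T(f(h))-\mu(f)1\big\|=0.
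\]
Unital $^*$-homomorphisms take unbiased pairs to unbiased pairs.
\end{pargr}

\section{Results}
\label{sec:results}

\begin{lma}
\label{lma:UHF}
There are self-adjoint elements $X,H\in M_{2^\infty}$ and $Y,K\in M_{3^\infty}$, with $0\leq H,K\leq 1$, such that for every $F\in C([0,1]^2)$ we have, in norm,
\[
\lim_{T\to\infty}\Phi^{X+Y}_T\big(F(H,K)\big)=\Big(\int_{[0,1]^2}F\Big)1 .
\]
\end{lma}
\begin{proof}
For $p=2,3$, let $d_p:=\diag(0,\dots,p-1)\in M_p$, and let $c_p:=\Omega_pd_p\Omega_p^*$, where $\Omega_p:=p^{-1/2}(e^{2\pi ijl/p})_{j,l}$ is the Fourier matrix.
A superscript $(k)$ places a matrix in the $k$-th tensor factor of $M_{p^\infty}$.
Set
\[
X:=\sum_{k\geq1}\frac{3d_2^{(k)}}{6^k},\qquad
Y:=\sum_{k\geq1}\frac{d_3^{(k)}}{6^k},\qquad
H:=\sum_{k\geq1}\frac{c_2^{(k)}}{2^k},\qquad
K:=\sum_{k\geq1}\frac{c_3^{(k)}}{3^k},
\]
and $W:=X+Y$.
Let $W_N,H_N,K_N\in M_{2^N}\otimes M_{3^N}=M_{6^N}$ be the $N$-th partial sums.

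The matrix $W_N$ is diagonal, and by uniqueness of expansions in base $6$ its diagonal entries $w_j$ are distinct.
Since $W-W_N$ commutes with $M_{6^N}$, conjugation by $e^{irW}$ multiplies the $(j,l)$-entry of a matrix $b\in M_{6^N}$ by $e^{ir(w_j-w_l)}$.
Hence $\Phi^W_T(b)$ converges to the diagonal part of $b$.

Take $b=F(H_N,K_N)$.
Its eigenvalues are the numbers $F(j/2^N,l/3^N)$, for $0\leq j<2^N$ and $0\leq l<3^N$.
It is diagonalized by $\Omega_2^{\otimes N}\otimes\Omega_3^{\otimes N}$, all of whose entries have the same modulus.
So every diagonal entry of $b$ is the mean of the eigenvalues, and
\[
\lim_{T\to\infty}\Phi^W_T\big(F(H_N,K_N)\big)=\Big(6^{-N}\sum_{j,l}F(j/2^N,l/3^N)\Big)1.
\]
As $N\to\infty$, these Riemann sums tend to $\int F$, and $F(H_N,K_N)$ tends to $F(H,K)$ in norm.
The claim follows because the maps $\Phi^W_T$ are contractions.
\end{proof}

\begin{lma}
\label{lma:pair}
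The algebra $\Z_{2^\infty,3^\infty}$ contains an unbiased pair, and hence so does $\Z$.
\end{lma}
\begin{proof}
With $X,Y,H,K$ from Lemma~\ref{lma:UHF} and $W:=X+Y$, define two continuous paths:
\[
\renewcommand{\arraystretch}{1.2}
\begin{array}{c|c|c}
 & x(t) & h(t)\\ \hline
0\leq t\leq 1 & X+tY & 2\cos 2\pi H\\
1\leq t\leq 2 & X+Y & 2\cos 2\pi\big(H+(t-1)K\big)\\
2\leq t\leq 3 & X+Y & 2\cos 2\pi\big((3-t)H+K\big)\\
3\leq t\leq 4 & (4-t)X+Y & 2\cos 2\pi K
\end{array}
\]
Both start in $M_{2^\infty}$ and end in $M_{3^\infty}$, so $x,h\in\Z_{2^\infty,3^\infty}$.
Let $f\colon[-2,2]\to\RR$ be continuous.
In every row, $x(t)-W$ commutes with $W$ and with $h(t)$.
Therefore
\begin{equation}
\label{eq:fibre}
\Phi^x_T(f(h))(t)=\Phi^W_T\big(f(h(t))\big).
\end{equation}
In every row, $h(t)=2\cos2\pi(\alpha H+\beta K)$ with $\alpha=1$ or $\beta=1$.
By Lemma~\ref{lma:UHF}, the right side of \eqref{eq:fibre} converges to the scalar
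\[
\int_0^1\!\!\int_0^1 f\big(2\cos2\pi(\alpha\theta+\beta\theta')\big)\,d\theta\,d\theta'=\mu(f).
\]
For the equality, integrate first in a variable with coefficient $1$ and use periodicity.
The convergence is uniform in $t$, since the $\Phi^W_T$ are contractions and the set $\{f(h(t)):t\in[0,4]\}$ is compact.
\end{proof}

Under the hypothesis that $\Z$ embeds into $B$, the following is \cite[Theorem~3.5]{TW}.

\begin{thm}
\label{thm:main}
Let $A$ and $B$ be separable, unital \Cs{s} such that:
\begin{enumerate}[\quad(1)]
\item $A$ contains pairwise orthogonal, full, positive elements $a_1,a_2,\ldots$;
\item $\Z$ embeds unitally into $B$ or, more generally, $B$ contains an unbiased pair.
\end{enumerate}
Then $A\otimes_{\max}B$ is singly generated, and hence so is every $C^*$-tensor product of $A$ and $B$.
\end{thm}
\begin{proof}
In either case $B$ contains an unbiased pair $(x,h)$, by Lemma~\ref{lma:pair}.
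Adding a scalar, we make $x$ invertible.
We may assume $\|a_k\|\leq 1$.
Choose positive contractions $s_1,s_2,\ldots$ that generate $A$, and positive contractions $b_1,b_2,\ldots$ with dense linear span in $B$.
Let $I_k:=[\frac1{k+1},\frac1k]$, and let $g_k(\lambda):=\dist(\lambda,\RR\setminus I_k)$ be the tent function on $I_k$.
In $E:=A\otimes_{\max}B$, the series
\[
v:=1\otimes h_++\sum_{k\geq1}s_k\otimes g_k(h),\qquad
w:=\sum_{k\geq1}2^{-k}a_k\otimes h_-b_kh_-
\]
converge absolutely.
Put $y:=v-w$ and $D:=C^*(1\otimes x,\,y)$.
We show that $D=E$, so that $1\otimes x+iy$ generates $E$ and its image generates any quotient of $E$.

Since $x$ is invertible, $1\in D$.
Since $v,w\geq0$ and $vw=0$, we have $v=y_+\in D$ and $w=y_-\in D$.

\smallskip
\emph{Step 1: $A\otimes1\subset D$.}
Under the $^*$-homomorphism $C([-2,2],A)\to E$ that sends $a\otimes f$ to $a\otimes f(h)$, the element $v$ is the image of the path
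\[
\gamma(\lambda):=\lambda_+1+\sum_{k\geq1}g_k(\lambda)s_k .
\]
If $\lambda\in I_k$, then $\gamma(\lambda)=\lambda1+g_k(\lambda)s_k$ has its spectrum in $I_k$.
If $\lambda$ lies in no $I_k$, then $\gamma(\lambda)=\lambda_+1$.
Let $f_k\colon\RR\to I_k$ be the nearest point map.
It is the identity on $I_k$, and it is constant on every other $I_j$ and on $(-\infty,0]$.
Thus $f_k(\gamma(\lambda))=f_k(\lambda)1+g_k(\lambda)s_k$ for all $\lambda$, which gives
\[
f_k(v)=1\otimes f_k(h)+s_k\otimes g_k(h)\in D.
\]
Apply $\Phi_T^{1\otimes x}$, which preserves $D$ and maps $a\otimes b$ to $a\otimes\Phi^x_T(b)$.
Letting $T\to\infty$, we get
\[
\mu(f_k)1+\mu(g_k)\,s_k\otimes1\in D.
\]
As $\mu(g_k)>0$, we have $s_k\otimes 1\in D$ for every $k$.

\smallskip
\emph{Step 2: $1\otimes B\subset D$.}
By Step 1, the set $\{a\in A: a\otimes h_-b_kh_-\in D\}$ is an ideal of $A$.
It contains the full element $a_k^2$, because
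\[
a_k^2\otimes h_-b_kh_-=2^k(a_k\otimes1)w\in D.
\]
So it contains $1$.
This holds for all $k$, whence $1\otimes h_-Bh_-\subset D$.
For $b\in B$ and $r,r'\in\RR$ it follows that
\[
1\otimes e^{irx}\big(h_-e^{-irx}\,b\,e^{ir'x}h_-\big)e^{-ir'x}\in D.
\]
Averaging over $r,r'\in[0,T]$ gives $1\otimes\Phi^x_T(h_-)\,b\,\Phi^x_T(h_-)\in D$.
Since $\Phi^x_T(h_-)$ converges to a non-zero scalar, $1\otimes b\in D$.

\smallskip
The subalgebras $A\otimes 1$ and $1\otimes B$ generate $E$, so $D=E$.
\end{proof}

\begin{cor}[{\cite[Corollary~3.6, Theorem~3.7]{TW}}]
\label{cor:Zstable}
If $\Z$ embeds unitally into each of the separable, unital \Cs{s} $A$ and $B$, then $A\otimes_{\max}B$ is singly generated.
Moreover, $C\otimes\Z$ is singly generated for every separable, unital \Cs{} $C$.
\end{cor}
\begin{proof}
Any algebra with an unbiased pair $(x,h)$ satisfies condition (1).
Indeed, the positive elements $g_k(h)$ are pairwise orthogonal, and the ideal generated by $g_k(h)$ contains $\lim_T\Phi^x_T(g_k(h))=\mu(g_k)1$.
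This gives the first statement.
For the second, take $A=C\otimes\Z$ and $B=\Z$, and use $\Z\otimes\Z\cong\Z$.
\end{proof}

\section{Applications}
\label{sec:appl}

For a separable, non-unital \Cs{} $C$, Thiel and Winter obtained three self-adjoint generators of $C\otimes\Z$, see \cite[Corollary~3.8]{TW}.
Thiel, \cite{Thi}, showed that two suffice if $C\otimes\Z$ has real rank zero.
We show that two always suffice, by cutting down the generators constructed above.

\begin{prop}
\label{prop:ideal}
Let $A$ and $B$ be as in Theorem~\ref{thm:main}, and let $I$ be an ideal of $A$.
Then the ideal $J$ of $A\otimes_{\max}B$ generated by $I\otimes 1$ is singly generated.
\end{prop}
\begin{proof}
We keep $E,x,h,v,y,\gamma$ from the proof of Theorem~\ref{thm:main}.
Put $z:=y-1$ and $f(\lambda):=(\lambda-1)_+$.
We have $\gamma(\lambda)\leq1$ for $\lambda\leq1$, and $\gamma(\lambda)=\lambda1$ for $\lambda\geq 1$.
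Hence $z_+=f(v)=1\otimes f(h)$.
Let $m\in I$ be a strictly positive contraction, put $q:=m\otimes1$, and let
\[
D:=C^*(m^2\otimes x,\ qzq)\subset J.
\]

Since $q$ commutes with $z_+$, the elements $qz_+q$ and $qz_-q$ are orthogonal.
So $m^2\otimes f(h)=(qzq)_+\in D$.
The element $\Phi_T^{m^2\otimes x}(m^2\otimes f(h))$ of $D$ is the image of the function
\[
\kappa\mapsto\kappa^2\,\Phi^x_{\kappa^2T}(f(h))\qquad(\text{with value $0$ at $\kappa=0$})
\]
under the $^*$-homomorphism $C([0,1],B)\to E$ that sends $g\otimes b$ to $g(m)\otimes b$.
As $T\to\infty$, this function converges to $\kappa^2\mu(f)1$ uniformly on each interval $[\delta,1]$ with $\delta>0$, and both functions are bounded by $\delta^2$ on $[0,\delta]$.
Thus $\mu(f)q^2\in D$, and so $q\in D$.

The set $N:=\{c\in E: cD\subset D,\ Dc\subset D\}$ is a unital sub-\Cs{} of $E$.
The elements $q_n:=q^2(q^2+1/n)^{-1}\in qC^*(q)$ form an approximate unit for $J$.
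If $c\in E$ satisfies $qcq\in D$, then $q_ncq_n\in D$.
For $d\in D$ we then get $cd=\lim_n q_ncq_nd\in D$, and likewise $dc\in D$, so $c\in N$.
This applies to $c=1\otimes x$ and to $c=z$.
Hence $N$ contains $1\otimes x$ and $y$, and so $N=E$.
Therefore $D$ is an ideal of $E$ containing $q$, which forces $D=J$.
\end{proof}

\begin{cor}
For every separable \Cs{} $C$, unital or not, $C\otimes\Z$ is singly generated.
\end{cor}
\begin{proof}
Apply Proposition~\ref{prop:ideal} to $A=\widetilde C\otimes\Z$, $I=C\otimes\Z$ and $B=\Z$, where $\widetilde C$ is the unitization of $C$.
Then $J=C\otimes\Z\otimes\Z\cong C\otimes\Z$.
\end{proof}

The applications to group \Cs{s} in \cite[Section~4]{TW} depend on Robert's theorem, \cite{Rob}, that $\Z$ embeds unitally into $C^*_r(F_\infty)$.
An unbiased pair is easier to find.
The argument below is that of Powers and Choi, \cite{Pow, Cho}, applied to the Haar unitary used in \cite{ELNfree}.

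\begin{prop}
If a discrete group $\Gamma$ has a non-cyclic free subgroup, then $C^*_r(\Gamma)$ contains an unbiased pair.
\end{prop}
\begin{proof}
Since $C^*_r(F_2)\subset C^*_r(\Gamma)$ unitally, we may assume $\Gamma=F_2$.
Let $\tau$ be the canonical trace, and let $u_1,u_2$ be the unitaries on $\ell^2(F_2)$ given by the free generators.
Put
\[
x:=2\arccos\big(\tfrac12(u_1+u_1^*)\big),\qquad h:=u_2+u_2^*,\qquad U:=e^{ix}.
\]
Then $\tau(U^j)=\frac1\pi\int_0^\pi e^{2ij\theta}\,d\theta=0$ for $j\neq0$.
Let $P$ be the projection onto the span of the reduced words that do not begin with the first generator or its inverse.
We have $PcP=\tau(c)P$ for $c\in C^*(u_1)$, so the projections $U^jPU^{-j}$ are pairwise orthogonal.

Let $b=u_2^l$ with $l\neq0$.
Then $(1-P)b(1-P)=0$, that is, $b=Pb+(1-P)bP$.
The conjugates of $Pb$ by the $U^j$ have orthogonal ranges, and those of $(1-P)bP$ have orthogonal supports.
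Hence
\[
\|\Phi^x_n(b)\|=\Big\|\Phi^x_1\Big(\frac1n\sum_{j=0}^{n-1}U^jbU^{-j}\Big)\Big\|\leq\frac2{\sqrt n}.
\]
Also $\|\Phi^x_T-\Phi^x_{\lfloor T\rfloor}\|\leq 2/T$ for $T\geq1$.
By linearity and density, $\Phi^x_T(b)\to\tau(b)1$ for all $b\in C^*(u_2)$.
Finally, $\tau(f(h))=\mu(f)$.
\end{proof}

Together with Theorem~\ref{thm:main}, this gives \cite[Corollary~4.4]{TW} without any use of $\Z$.

\begin{cor}
Let $\Gamma$ be a countable group with a non-cyclic free subgroup, and let $A$ be a separable, unital \Cs{} satisfying condition \textup{(1)} of Theorem~\ref{thm:main}.
Then $A\otimes_{\max}C^*_r(\Gamma)$ is singly generated.
\end{cor}

\end{document}
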